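# Tong-Viet's normal p-complement theorems by a single orbit count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Tong-Viet proved that $G$ has a normal $p$-complement if its number of conjugacy classes of $p$-elements exceeds $|P|/2$ for $p=2$, or $(p+1)|P|/(2p)$ for odd $p$. His proofs use Glauberman's $Z^*$-theorem and, for odd $p$, the classification of finite simple groups. We prove both results in half a page, using only Sylow's theorem and Frobenius's normal $p$-complement theorem. The same count handles sets of primes, the cases of equality, and saturated fusion systems.

## 1. Introduction

All groups are finite. For a set of primes $\pi$, let $k_\pi(G)$ be the number of conjugacy classes of $\pi$-elements of $G$, and put $d_\pi(G)=k_\pi(G)/|G|_\pi$. Let $k(G)$ be the number of all conjugacy classes. Throughout, $P$ is a Sylow $p$-subgroup of $G$.

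The main result of Tong-Viet [9] is the following criterion, stated there separately for $p=2$ and for odd $p$. Theorem labels and comments on proofs refer to the arXiv version of [9].

**Theorem A.** *Let $p=2$. Then $k_2(G)>|P|/2$ if and only if $G$ has a normal $2$-complement and $k(P)>|P|/2$.*

**Theorem D.** *Let $p$ be odd. Then $d_p(G)>(p+1)/(2p)$ if and only if $G$ has a normal $p$-complement and $P$ is abelian.*

The group $A_4$ and the dihedral group $D_{2p}$ of order $2p$ show that the bounds are sharp.

### Previous work

Maróti and Nguyen [7] had treated groups with $d_\pi(G)>5/8$. In that range the relevant Sylow subgroups are abelian, and they count the orbits of $N_G(P)$ on $P$ and apply Burnside's normal $p$-complement theorem. Similar counts appear in [5, §4] and in the proof of Theorem F in [9]. That method can be adapted to Theorem D. It does not suffice for Theorem A, where $P$ may be nonabelian and $N_G(P)$ need not detect the absence of a normal complement, as $S_4$ shows.

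Tong-Viet proves Theorem A by induction. He uses the Fulman–Guralnick inequality $d_\pi(G)\le d_\pi(N)d_\pi(G/N)$ [2] and Burnside's theorem to reduce to $O_{2'}(G)=Z(G)=1$. He then applies Glauberman's $Z^*$-theorem [3], which rests on modular character theory, and counts the sets $x^G\cap P$. His proof of Theorem D uses the odd analogue of the $Z^*$-theorem, and hence the classification. Hung, Maróti and Martínez [5] later used Theorem A as an input to their work on Hall subgroups. I know of no other proof of it.

### What is new

We count orbits on a subgroup $Q\le P$ that contains its centralizer in $P$. Elements of $P$ outside $Q$ are then automatically noncentral, and this is all we need to know about them. The existence of a suitable $Q$ is a standard Frattini argument, familiar from the Alperin–Goldschmidt fusion theorem, and is proved below. The new observation is that counting on $Q$ gives the sharp bounds directly.

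Section 2 is the complete proof of Theorems A and D. It uses no induction, no character theory, no $Z^*$-theorem and no Fulman–Guralnick inequality. Beyond Sylow theory, its only input is the following textbook result [6, Theorem 5.26].

**Frobenius's theorem.** *If $N_G(Q)/C_G(Q)$ is a $p$-group for every $p$-subgroup $Q$ of $G$, then $G$ has a normal $p$-complement.*

The remaining sections are supplements. Section 3 proves Theorems C and E of [9] without the Feit–Thompson theorem or the classification. Section 4 treats the cases of equality, Theorems B and F of [9]. Each of these two still uses one quoted result about simple groups in its last step. Section 5 extends the bounds to fusion systems.

## 2. Proof of Theorems A and D

For $x\in P$ put $n(x)=|x^G\cap P|$. Every class of $p$-elements meets $P$, so

$$k_p(G)=\sum_{x\in P}\frac1{n(x)}. \tag{1}$$

**Theorem 1.** *Suppose that $G$ has no normal $p$-complement. Then $d_p(G)\le (p+1)/(2p)$. If $p=2$ or $|G|$ is odd, then $d_p(G)\le 1/2$.*

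*Proof.* **Step 1: the subgroup.** By Frobenius's theorem there is a $p$-subgroup $Q$ such that $N_G(Q)/C_G(Q)$ is not a $p$-group. Choose $Q$ of largest order, and conjugate so that $Q\le P$. We claim that $C_P(Q)\le Q$.

Put $N=N_G(Q)$, and let $R$ be a Sylow $p$-subgroup of $QC_G(Q)\trianglelefteq N$ containing $QC_P(Q)$. Since $Q\le R$, the Frattini argument gives $N=C_G(Q)N_N(R)$. Hence $N/C_G(Q)$ is a quotient of $N_N(R)/C_G(R)$, so $N_G(R)/C_G(R)$ is not a $p$-group. By maximality $R=Q$, which proves the claim.

**Step 2: the count.** Choose $t\in N$ inducing an automorphism of $Q$ of prime order $r\ne p$, and put $C=C_Q(t)<Q$. The orbits of $\langle t\rangle$ on $Q\setminus C$ have length $r$, so $n(x)\ge r$ for $x\in Q\setminus C$. For $x\in P\setminus Q$, Step 1 gives $n(x)\ge|x^Q|\ge2$. By (1),

$$k_p(G)\ \le\ |C|+\frac{|Q|-|C|}{r}+\frac{|P|-|Q|}{2}. \tag{2}$$

Suppose that $r\ge3$. Since $r$ divides $|Q|-|C|$ but not $|C|$, we have $|Q:C|\equiv1\pmod r$, and so $|C|\le|Q|/4$. The first two terms on the right of (2) therefore sum to at most $|Q|/3+2|C|/3\le|Q|/2$. Thus $k_p(G)\le|P|/2$.

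Suppose that $r=2$. Then $p$ is odd and $|G|$ is even. Since $|C|\le|P|/p$, inequality (2) gives $k_p(G)\le(|P|+|C|)/2\le(p+1)|P|/(2p)$. ∎

We also record two standard observations.

**(a)** *If $G$ has a normal $p$-complement, then $k_p(G)=k(P)$.* There is a homomorphism $G\to P$ that is the identity on $P$, so elements of $P$ that are conjugate in $G$ are conjugate in $P$.

**(b)** *If $p$ is odd and $d_p(G)>1/2$, then $P$ is abelian.* Otherwise $|Z(P)|\le|P|/9$ and $n(x)\ge|x^P|\ge3$ for $x\notin Z(P)$. Then (1) gives $d_p(G)\le\frac13+\frac23\cdot\frac19<\frac12$.

Theorem A follows at once from Theorem 1 and (a). Theorem D follows from Theorem 1, (a) and (b). ∎

## 3. Sets of primes

**Theorem C.** *Let $2\in\pi$ and $\sigma=\pi\setminus\{2\}$. If $d_\pi(G)>1/2$, then $G$ has a normal $\pi$-complement and an abelian Hall $\sigma$-subgroup.*

**Theorem E.** *Let $\pi$ be a set of odd primes with least member $p$. If $d_\pi(G)>(p+1)/(2p)$, then $G$ has a normal $\pi$-complement and an abelian Hall $\pi$-subgroup.*

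We need two more known facts. The argument for the first is Robinson's; see [7, Proposition 5].

**(c)** *If $q\in\pi$, then $d_\pi(G)\le d_q(G)$.*

We may assume that $\pi$ is finite. Let $\ell\in\pi$ and $\mu=\pi\setminus\{\ell\}$. Each $\pi$-element is uniquely the product of a $\mu$-element $a$ and an $\ell$-element of $C_G(a)$. Summing over representatives $a$ of the classes of $\mu$-elements gives
$$k_\pi(G)=\sum_a k_\ell(C_G(a))\le k_\mu(G)\,|G|_\ell .$$
Thus $d_\pi(G)\le d_\mu(G)$. Now remove the primes other than $q$ one at a time.

**(d)** *Suppose that, for every prime $q$ in a set $\rho$, a group $H$ has a normal $q$-complement $N_q$ and abelian Sylow $q$-subgroups. Then $H$ has a characteristic $\rho$-complement and an abelian Hall $\rho$-subgroup.*

The intersection $M$ of the $N_q$ is a characteristic $\rho'$-subgroup, and $H/M$ embeds in the abelian $\rho$-group $\prod_q H/N_q$. The elementary existence part of the Schur–Zassenhaus theorem [6, Theorem 3.8] says that a normal Hall subgroup has a complement. A complement to $M$ is the required Hall subgroup.

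*Proof of Theorem E.* For each $q\in\pi$, (c) gives $d_q(G)>(p+1)/(2p)\ge(q+1)/(2q)$. Apply Theorem D and then (d). ∎

*Proof of Theorem C.* By (c) and Theorem A, $G$ has a normal $2$-complement $K$. Let $q\in\sigma$. All $q$-elements of $G$ lie in $K$, so $d_q(K)\ge d_q(G)>1/2$. Since $|K|$ is odd, Theorem 1 and (b) show that $K$ has a normal $q$-complement and abelian Sylow $q$-subgroups. By (d), $K$ has a characteristic $\sigma$-complement and an abelian Hall $\sigma$-subgroup. These are a normal $\pi$-complement and a Hall $\sigma$-subgroup of $G$. ∎

## 4. The cases of equality

We use two further textbook results.

- **Fitting's theorem** [6, Theorem 4.34]. If a $p'$-element $t$ acts on an abelian $p$-group $Q$, then $Q=C_Q(t)\times[Q,t]$.
- **The focal subgroup theorem** [6, Theorem 5.21]. The subgroup $P\cap G'$ is generated by the elements $x^{-1}y$ with $x\in P$ and $y\in x^G\cap P$.

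Let $L=O^p(G)$ be the subgroup generated by the $p'$-elements of $G$.

**Proposition 2.** *Suppose that $p=2$ and $d_2(G)=1/2$, or that $p$ is odd and $d_p(G)=(p+1)/(2p)$. Then $G/L$ is abelian and $L$ is not a $p$-group. Moreover:*

1. *If $p=2$, then $P\cap L$ is a Klein four-group.*
2. *If $p$ is odd, then $P$ is abelian, $|N_G(P):C_G(P)|=2$, and $P\cap L=[P,N_G(P)]$ has order $p$.*

*Proof.* Suppose first that $G$ has a normal $p$-complement. For odd $p$, (a) and (b) give $d_p(G)=1$, a contradiction. For $p=2$, (a) gives $|P|=2k(P)$. This is also impossible, since the irreducible character degrees of $P$ are powers of $2$, and so $|P|=\sum_\chi\chi(1)^2\equiv k(P)\pmod 3$.

We may therefore take $Q,t,r,C$ as in the proof of Theorem 1. Replacing $t$ by its $r$-part, we may assume that $t$ is an $r$-element. Then $t\in L$, so $L$ is not a $p$-group.

Equality holds throughout the relevant case of Step 2. For $p=2$ this forces $r=3$ and $|Q:C|=4$. For odd $p$ it forces $r=2$ and $|P:C|=p$, and hence $Q=P$. In both cases, equality in (2) gives

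$$x^G\cap P=\begin{cases}x^{\langle t\rangle}&\text{if }x\in Q,\\ x^Q&\text{if }x\in P\setminus Q.\end{cases} \tag{3}$$

In particular $C\le Z(P)$.

For $x\in Q$, (3) shows that $x^{\langle t\rangle}$ is a union of $Q$-classes, which $\langle t\rangle$ permutes transitively. Their common size is a power of $p$ dividing $r$, so it is $1$. Thus $Q$ is abelian, and $Q=C\times V$ with $V=[Q,t]$. If $p=2$, then $V$ has order $4$ and an automorphism of order $3$, so it is a Klein four-group. If $p$ is odd, then $V$ has order $p$ and $t$ inverts it.

By (3), $x^G\cap P\subseteq xV$ for $x\in Q$. Taking $x\in V$ shows that $V\trianglelefteq P$. For $x\in P\setminus Q$ we then have $x^G\cap P=x^{CV}=x^V\subseteq xV$ as well. The focal subgroup theorem gives $P\cap G'\le V$. On the other hand, $V=[Q,t]\le G'\cap L$.

Hence $P'\le L$, and $G/L\cong P/(P\cap L)$ is abelian. The abelian group $L/G'$ is generated by $p'$-elements, so it is a $p'$-group. Therefore $P\cap L=P\cap G'=V$.

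Finally, let $p$ be odd. By (3), every element of $N_G(P)$ centralizes $C$ and either centralizes or inverts $V$. It therefore acts on $P=C\times V$ as $1$ or as $t$. This completes part 2. ∎

To identify the groups we quote two deep results. They are used nowhere else in this paper.

**(GW)** (Gorenstein–Walter [4].) Suppose that $H$ has Klein four Sylow $2$-subgroups, $O_{2'}(H)=1$, and $H$ is not a $2$-group. Then $H\cong A_4$, or $H$ is almost simple with socle $\mathrm{PSL}_2(q)$, where $3<q\equiv3,5\pmod 8$.

**(Out)** If $S$ is a nonabelian simple group with $|S|_p=p$, then $p\nmid|\mathrm{Out}(S)|$. This is a consequence of the classification; see [8, Lemma 2.3].

The proof of Theorem F in [9] also uses (Out). For Theorem B, (GW) replaces the appeals in [9] to the $Z^*$-theorem and to the classifications of Lescot, Walter and Gilman–Gorenstein.

**Theorem B.** *Suppose that $O_{2'}(G)=1$ and $d_2(G)=1/2$. Then $G/Z(G)$ is isomorphic to $A_4$ or $S_4$, or is almost simple with socle $\mathrm{PSL}_2(q)$, where $3<q\equiv3,5\pmod8$.*

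*Proof.* We have $O_{2'}(L)=1$, so (GW) applies to $L$ by Proposition 2. Let $S=L$ if $L\cong A_4$, and otherwise let $S$ be the socle of $L$. Then $S\trianglelefteq G$ and $C_L(S)=1$. Since $G'\le L$,
$$[C_G(S),G]\le C_G(S)\cap L=1.$$
Hence $C_G(S)=Z(G)$. So $G/Z(G)$ is isomorphic to a subgroup of $\mathrm{Aut}(S)$ containing $\mathrm{Inn}(S)\cong S$. As $\mathrm{Aut}(A_4)\cong S_4$, the result follows. ∎

**Theorem F.** *Suppose that $p$ is odd, $O_{p'}(G)=1$ and $d_p(G)=(p+1)/(2p)$. Then $P$ is abelian, $|N_G(P):C_G(P)|=2$ and $|[P,N_G(P)]|=p$. Moreover $G=A\times B$, where $B$ is an abelian $p$-group and $A$ is either $D_{2p}$ or an almost simple group with a Sylow $p$-subgroup of order $p$ contained in its socle.*

*Proof.* By Proposition 2, only the decomposition remains. We take $A=L$ and keep the notation of that proof. Since $O_{p'}(L)=1$ and $|L|_p=p$, every nontrivial normal subgroup of $L$ contains $V$. So $L$ has a unique minimal normal subgroup $S$, and $S\trianglelefteq G$. As $S$ is a direct power of a simple group and $|S|_p=p$, it is simple.

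Suppose that $S$ is abelian, so that $S=V$. The group $C_L(V)$ has a central Sylow $p$-subgroup, so it has a normal $p$-complement by Frobenius's theorem. This complement lies in $O_{p'}(L)=1$, and hence $C_L(V)=V$. By (3), every element of $L$ centralizes or inverts $V$. Thus $L=V\langle t\rangle\cong D_{2p}$. Since $C$ centralizes both $V$ and $t$, we obtain $G=LP=L\times C$.

Suppose that $S$ is nonabelian. The normal subgroup $C_L(S)$ of $L$ does not contain $S$, so it is trivial. Thus $L$ is almost simple with socle $S\ge V$. The normal subgroup $B=C_G(S)$ meets $L$ trivially, so it embeds in the abelian $p$-group $G/L$. Also $G/SB$ embeds in $\mathrm{Out}(S)$, so it is a $p'$-group by (Out). The common quotient $G/LB$ of $G/L$ and $G/SB$ is therefore trivial, and $G=L\times B$. ∎

## 5. Fusion systems

The count in Step 2 does not need an ambient group. For a saturated fusion system $\mathcal F$ on a $p$-group $P$, let $k(\mathcal F)$ be the number of $\mathcal F$-conjugacy classes of elements of $P$.

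**Theorem 3.** *If $\mathcal F\ne\mathcal F_P(P)$, then $k(\mathcal F)\le|P|/2$ for $p=2$, and $k(\mathcal F)\le(p+1)|P|/(2p)$ for odd $p$.*

*Proof.* By Alperin's fusion theorem [1, Theorem A.10], $\mathcal F$ is generated by the groups $\mathrm{Aut}_{\mathcal F}(Q)$ with $Q$ fully normalized and $\mathcal F$-centric. For each such $Q$ we have $C_P(Q)\le Q$, and $\mathrm{Aut}_P(Q)$ is a Sylow $p$-subgroup of $\mathrm{Aut}_{\mathcal F}(Q)$. Since $\mathcal F\neq\mathcal F_P(P)$, one of these groups $\mathrm{Aut}_{\mathcal F}(Q)$ contains an element $t$ of prime order $r\ne p$. Step 2 of the proof of Theorem 1 now applies, with $n(x)$ the size of the $\mathcal F$-class of $x$. ∎
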